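\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gD}{\mathfrak D}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZFC}{\mathsf{ZFC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{The length of the sequential hierarchy of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodulin-Nadzieja and Selim proved that for each non-zero countable ordinal $\alpha$ there is a Stone space on which the weak$^*$ sequential closure of the finitely supported probability measures takes at least $\alpha$ and at most $\alpha+1$ steps. We give a short proof which obtains both bounds from one explicit description of all the steps. It also shows that the number of steps can be made exactly $\alpha$.
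\end{abstract}
\maketitle

\section{Introduction}
\noindent
For a compact Hausdorff space $K$ let $P(K)$ be the set of Radon probability measures on $K$, with the weak$^*$ topology. When $K$ is a Stone space, that is, when it is also zero-dimensional, this is the topology of pointwise convergence on clopen sets.

Let $S_0(K)$ consist of the finitely supported members of $P(K)$. For $1\leq\beta\leq\om_1$ let $S_\beta(K)$ consist of the limits of convergent sequences from
\[ S_{<\beta}(K)=\bigcup_{\gamma<\beta}S_\gamma(K). \]
These sets increase with $\beta$ and, by induction, they are convex. The last one, $S(K)=S_{\om_1}(K)$, is the sequential closure of $S_0(K)$.

Often a single step suffices. For instance, $S_1(K)=P(K)$ if $K$ is metrisable or if $K=2^{\mathfrak c}$ (for the latter see \cite[491Q]{Fremlin}). An example in which more steps are needed is due to Avil\'es, Plebanek and Rodr\'{\i}guez \cite{APR}: under the continuum hypothesis there is a $K$ with $S_1(K)\neq S_2(K)$ and $S_3(K)=P(K)$. Borodulin-Nadzieja and Selim reached every countable level in $\ZFC$ (see \cite[Theorem 1.4]{BS}).

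\begin{thm}[Borodulin-Nadzieja and Selim]\label{old}
Let $1\leq\alpha<\om_1$. Some Stone space $K$ carries a measure $\mu\in S_\alpha(K)\setminus S_{<\alpha}(K)$ and satisfies $S(K)=S_{\alpha+1}(K)$.
\end{thm}

\noindent
Our purpose is to give a simpler proof of this result. The proof yields the following sharper statement, which is asked for in \cite[Problem 3.9]{BS}.

\begin{thm}\label{main}
Let $1\leq\alpha<\om_1$. There are a Stone space $K$ and a measure $\mu$ such that
\begin{itemize}
\item[(1)] $\mu\in S_\alpha(K)\setminus S_{<\alpha}(K)$;
\item[(2)] $S(K)=S_{\alpha+1}(K)=S_\alpha(K)$.
\end{itemize}
\end{thm}

\noindent
Our spaces are a variant of those in \cite{BS}, and the idea behind them belongs to that paper. Its recursive step amounts to forming an algebra of sequences which converge in the measure algebra. We perform all these steps at once on a well-founded tree, as in the familiar spaces of prescribed sequential order (compare \cite{AF}). At the leaves we use finite algebras, so no embedding of the measure algebra into $\mathcal P(\om)$ modulo density zero sets is required.

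The main change is in the analysis of the spaces. In \cite{BS} the lower and upper bounds have separate proofs. The upper bound uses two gliding hump constructions, a lemma placing certain countable sets inside extremally disconnected subspaces, and a theorem of Plebanek on absolute continuity which costs one level (\cite[Theorem 3.1]{BS}, see also \cite[Lemma 2.2]{APR}). Here both bounds follow from a description of each level $S_\beta(K)$. This takes one gliding hump, in which atoms need no separate treatment. The method of testing a sequence of measures on suprema of disjoint sets is classical (see \cite{Phillips,Grothendieck}), and alternating even and odd humps also appear in \cite[Section 3]{BS}. Beyond Stone duality and the regularity of Radon measures, we use only the Lebesgue decomposition and Radon--Nikodym theorems.

Section \ref{spaces} defines the spaces, states the description of the levels and proves its easier half. The other half is proved in Section \ref{upper}.

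\section{The spaces and their sequential hierarchy}\label{spaces}
\noindent
We identify an element of a Boolean algebra with the clopen subset of the Stone space that it determines, and a finitely additive probability on the algebra with its unique Radon extension. All measures are finite and non-negative. Two Radon measures are \emph{orthogonal}, $\nu\perp\sigma$, if they are concentrated on disjoint Borel sets. The measures orthogonal to a given one are closed under convergent countable sums and under passing to absolutely continuous measures.

Let $\gM$ be the measure algebra of the Lebesgue measure $\lambda$ on $[0,1]$. It is a complete Boolean algebra, and its operations are continuous in the metric $\lambda(M\triangle N)$. Let $\gD_n\sub\gM$ be the finite subalgebra whose atoms are the dyadic intervals of length $2^{-n}$.

Fix $1\leq\alpha<\om_1$. We build a tree $T\sub\om^{<\om}$ and a rank function $r\colon T\to\alpha+1$, starting with $r(\emptyset)=\alpha$. A node of rank $0$ is a \emph{leaf} and has no successors. A node $t$ of positive rank is an \emph{inner node} and has the immediate successors $tn$, $n\in\om$. If $r(t)=\gamma+1$ they all get rank $\gamma$. If $r(t)$ is a limit ordinal, their ranks form an increasing sequence cofinal in $r(t)$. In either case $r(tn)<r(t)$ and
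\begin{equation}\label{rank}
\text{if $\beta<r(t)$, then $r(tn)\geq\beta$ for all but finitely many $n$.}
\end{equation}

Let $\bA$ be the set of functions $A\colon T\to\gM$ such that
\begin{itemize}
\item[(a)] $A(tn)\in\gD_n$ whenever $tn$ is a leaf;
\item[(b)] $A(tn)\to A(t)$ in $\gM$ as $n\to\infty$, for every inner node $t$.
\end{itemize}
This is a Boolean algebra under the coordinatewise operations. From now on $K$ is its Stone space, and we write $S_\beta$ for $S_\beta(K)$. For $t\in T$ define $\mu_t\in P(K)$ by
\[ \mu_t(A)=\lambda(A(t)). \]

\begin{lem}\label{orth}
The measures $\mu_t$ are pairwise orthogonal. If $t$ is an inner node, then $\mu_t$ vanishes on points.
\end{lem}
\begin{proof}
Given $s\neq t$, we may assume that $t$ does not extend $s$. Put $A(u)=1$ if $u\supseteq s$ and $A(u)=0$ otherwise. For each inner node $u$ we have $A(un)=A(u)$ for all but at most one $n$, so $A\in\bA$. Moreover $\mu_s(A)=1$ and $\mu_t(A)=0$.

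Now fix $m$. For an atom $I$ of $\gD_m$ let $A_I$ take the value $0$ at the leaves $un$ with $n<m$, and the value $I$ at all other nodes. This gives $2^m$ disjoint members of $\bA$. If $t$ is an inner node, each of them has $\mu_t$-measure $2^{-m}$. Hence no point has $\mu_t$-measure greater than $2^{-m}$.
\end{proof}

\noindent
For $\beta\leq\om_1$ let $Q_\beta$ be the set of countable convex combinations of members of
\[ \{\delta_x\colon x\in K\}\cup\{\nu\in P(K)\colon \nu\ll\mu_t\text{ for some $t$ with }r(t)\leq\beta\}. \]
Clearly $S_0\sub Q_0$, and Lemma \ref{orth} gives
\begin{equation}\label{perp}
\nu\perp\mu_s\quad\text{whenever $\nu\in Q_\beta$ and $r(s)>\beta$.}
\end{equation}
The promised description of the levels is as follows.

\begin{thm}\label{levels}
$S_\beta=Q_\beta$ for every $1\leq\beta\leq\om_1$.
\end{thm}

\noindent
Before proving it we deduce the main result.

\begin{proof}[Proof of Theorem \ref{main}]
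Let $\mu=\mu_\emptyset$. Then $\mu\in Q_\alpha=S_\alpha$. If $\beta<\alpha$ then $\mu\notin Q_\beta$ by \eqref{perp}, so $\mu\notin S_\beta$. Since no rank exceeds $\alpha$, we have $Q_{\om_1}=Q_{\alpha+1}=Q_\alpha$, that is, $S(K)=S_{\alpha+1}=S_\alpha$.
\end{proof}

\noindent
For the inclusion $Q_\beta\sub S_\beta$, the point is that a density given at one node can be used at every node.

\begin{lem}\label{density}
If $\nu\in P(K)$ and $\nu\ll\mu_t$, then $\nu\in S_{r(t)}$.
\end{lem}
\begin{proof}
The homomorphism $A\mapsto A(t)$ preserves measure, and the functions $\chi_A$, $A\in\bA$, span a dense subspace of $L^1(\mu_t)$. So $\chi_A\mapsto\chi_{A(t)}$ extends to a positive linear isometry $J$ of $L^1(\mu_t)$ into $L^1(\lambda)$. The identity $\int_A g\,d\mu_t=\int_{A(t)}Jg\,d\lambda$ holds when $g$ is the indicator of a clopen set, and hence for all $g\in L^1(\mu_t)$. Put $f=J(d\nu/d\mu_t)$ and define $\nu_s\in P(K)$, for $s\in T$, by
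\[ \nu_s(A)=\int_{A(s)}f\,d\lambda. \]
Then $\nu_t=\nu$. If $s=un$ is a leaf then, by (a), $\nu_s$ is supported by the finitely many ultrafilters $\{A\in\bA\colon I\leq A(s)\}$, where $I$ is an atom of $\gD_n$. If $s$ is an inner node then $\nu_{sn}\to\nu_s$ by (b). Induction on the rank gives $\nu_s\in S_{r(s)}$ for all $s$.
\end{proof}

\begin{proof}[Proof that $Q_\beta\sub S_\beta$ for $\beta\geq1$]
By Lemma \ref{density}, a member of $Q_\beta$ is a convex combination $\nu=\sum_{i\in\om}c_i\nu_i$ with $\nu_i\in S_\beta$ and $c_0>0$. Write $\nu_i=\lim_k\nu_{i,k}$ with $\nu_{i,k}\in S_{<\beta}$. The measures
\[ \Big(\sum_{i\leq k}c_i\Big)^{-1}\sum_{i\leq k}c_i\nu_{i,k} \]
lie in the convex set $S_{<\beta}$. By dominated convergence they tend to $\nu$ on each clopen set, so $\nu\in S_\beta$.
\end{proof}

\section{Upper bounds for the levels}\label{upper}
\noindent
Since $S_0\sub Q_0$, the remaining inclusion $S_\beta\sub Q_\beta$ of Theorem \ref{levels} follows by induction from the next statement.

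\begin{prop}\label{limit}
Let $1\leq\beta\leq\om_1$. If a sequence $(\nu_k)_k$ from $\bigcup_{\gamma<\beta}Q_\gamma$ converges to $\nu$, then $\nu\in Q_\beta$.
\end{prop}

\noindent
Its proof uses two lemmas. The first records standard consequences of regularity, valid in any Stone space.

\begin{lem}\label{reg}
Let $V\sub K$ be open.
\begin{itemize}
\item[(i)] Let $\nu$ be a Radon measure orthogonal to every member of a countable set $N\sub P(K)$. If $\nu(V)>c$, then there is a closed $H\sub V$ with $\nu(H)>c$ and $\sigma(H)=0$ for all $\sigma\in N$.
\item[(ii)] Let $C\sub P(K)$ be compact and let $H\sub V$ be closed. If $\sigma(H)<\eps$ for all $\sigma\in C$, then there is a clopen $A$ with $H\sub A\sub V$ and $\sigma(A)<\eps$ for all $\sigma\in C$.
\end{itemize}
\end{lem}
\begin{proof}
(i) As $N$ is countable, $\nu$ is concentrated on a Borel set $X$ which is null for all $\sigma\in N$. Apply inner regularity to $X\cap V$.

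(ii) By outer regularity the open sets $\{\sigma\colon\sigma(A)<\eps\}$, for clopen $A$ with $H\sub A\sub V$, cover $C$. Take a finite subcover and intersect the corresponding sets $A$.
\end{proof}

\noindent
The second lemma is a completeness property of $\bA$. For an inner node $t$ let
\[ C_t=\{\mu_t\}\cup\{\mu_{tn}\colon n\in\om\}. \]
This set is compact, because $\mu_{tn}\to\mu_t$ by (b).

\begin{lem}\label{sup}
Let $(A_j)_j$ be a sequence in $\bA$ such that $\sum_j\sup_{\sigma\in C_t}\sigma(A_j)<\infty$ for every inner node $t$. Then its coordinatewise supremum $A$ belongs to $\bA$.
\end{lem}
\begin{proof}
Condition (a) holds because each $\gD_n$ is finite. Let $t$ be an inner node. At $t$ and at every $tn$, the values of $A$ and of $A_0\cup\dots\cup A_m\in\bA$ are at distance at most $\eps_m=\sum_{j>m}\sup_{\sigma\in C_t}\sigma(A_j)$. Hence $\limsup_n\lambda(A(tn)\triangle A(t))\leq2\eps_m$. Since $\eps_m\to0$, condition (b) follows.
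\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Suppose that $\nu\notin Q_\beta$. Remove from $\nu$ its atoms. Then go through the countably many $t$ with $r(t)\leq\beta$, each time removing the part which is absolutely continuous with respect to $\mu_t$. What remains is a non-zero measure $\nu'\leq\nu$ orthogonal to every member of $Q_\beta$. Lemma \ref{reg}(i), applied to $\nu'$, gives a closed set $F$ such that
\[ \nu(F)>0,\qquad \nu_k(F)=0\ \text{ for all }k,\qquad \mu_t(F)=0\ \text{ if }r(t)\leq\beta. \]
Choose a real $c$ and a clopen $B\supseteq F$ with
\[ c<\nu(F)\leq\nu(B)<2c. \]
We shall find two disjoint clopen subsets of $B$, each of $\nu$-measure at least $c$.

List the inner nodes as $t_0,t_1,\dots$, with repetitions allowed. We construct pairwise disjoint clopen sets $A_j\sub B\setminus F$ and integers $k_j\geq j$ such that
\begin{equation}\label{hump}
\nu_{k_j}(A_j)>c\qquad\text{and}\qquad\sigma(A_j)<2^{-j}\ \text{ for all }\sigma\in C_{t_0}\cup\dots\cup C_{t_j}.
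\end{equation}
Suppose that $A_i$ has been chosen for $i<j$, and put $C=C_{t_0}\cup\dots\cup C_{t_j}$.

We first deal with the ranks below $\beta$. Let $C'$ consist of the measures $\mu_s\in C$ with $r(s)<\beta$, together with all members of those $C_{t_i}$, $i\leq j$, for which $r(t_i)\leq\beta$. By \eqref{rank}, each $C_{t_i}$ with $r(t_i)>\beta$ contains only finitely many $\mu_s$ with $r(s)<\beta$. So $C'$ is compact. All its members vanish on $F$, and Lemma \ref{reg}(ii) gives a clopen $U$ with
\[ F\sub U\sub B\setminus\bigcup_{i<j}A_i\qquad\text{and}\qquad\sigma(U)<2^{-j}\ \text{ for all }\sigma\in C'. \]
As $\nu(U)>c$, there is $k_j\geq j$ with $\nu_{k_j}(U\setminus F)=\nu_{k_j}(U)>c$.

For the remaining ranks we use \eqref{perp}: the measure $\nu_{k_j}$ is orthogonal to every $\mu_s$ with $r(s)\geq\beta$. By Lemma \ref{reg}(i) there is a closed $H\sub U\setminus F$ which is null for all these $\mu_s$ and has $\nu_{k_j}(H)>c$. Now $\sigma(H)<2^{-j}$ for every $\sigma\in C$. Lemma \ref{reg}(ii) therefore gives a clopen $A_j$ with $H\sub A_j\sub U\setminus F$ satisfying \eqref{hump}. This completes the construction.

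By \eqref{hump} and Lemma \ref{sup}, the coordinatewise suprema
\[ E=\bigvee_jA_{2j}\qquad\text{and}\qquad O=\bigvee_jA_{2j+1} \]
belong to $\bA$. They are disjoint and contained in $B$, since this is so in each coordinate. But $\nu(E)=\lim_j\nu_{k_{2j}}(E)\geq c$ and likewise $\nu(O)\geq c$, which contradicts $\nu(B)<2c$.
\end{proof}

\noindent
Theorems \ref{levels} and \ref{main}, and with them Theorem \ref{old}, are now proved.

Like the spaces of \cite{BS}, ours satisfy $S(K)\neq P(K)$. Indeed, take $t$ of rank $1$, put $A(tn)=[0,2^{-n}]$ for all $n$, and let $A$ be $0$ elsewhere. Then $A$ is a clopen copy of $\beta\om$ which is $\mu_s$-null for every inner node $s$. A non-atomic probability on $A$ is therefore outside $Q_{\om_1}$. So the present argument does not settle the other question of Borodulin-Nadzieja and Selim.

\begin{prob}[{\cite[Problem 3.10]{BS}}]
Given $\alpha\leq\om_1$, can one construct in $\ZFC$ a compact space $L$ with $S_{<\alpha}(L)\neq S_\alpha(L)=P(L)$?
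\end{prob}

\end{document}
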